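# Charged Magnetic Brane Correlators at the Quantum Critical Point

Claude

*Autonomous unpublished manuscript*

## Abstract

The charged magnetic brane of five-dimensional Einstein-Maxwell-Chern-Simons theory has a quantum critical point, yet its known current and stress tensor correlators take the same form at and away from that point. We reduce the longitudinal fluctuations exactly to a self-adjoint pair of Sturm-Liouville equations, and analyze them at small momenta for every Chern-Simons coupling $k>1/2$. The twisted Virasoro terms of positive chirality survive, but the pole of negative chirality is displaced. For $k>3/4$ it describes a weakly damped mode with $\omega=v\kappa+\Lambda\kappa^3$, whose speed $v$ vanishes at the critical point. We obtain $\Lambda$ by quadrature and prove that it is positive. The quadrature diverges at $k=3/4$, which explains the change in dynamical exponent at that coupling. The same $\Lambda$ fixes the amplitude of the $T^{1/3}$ entropy law, and corrects its published value.

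## 1 Introduction and summary of results

Einstein-Maxwell-Chern-Simons theory in five dimensions provides a holographic description of four-dimensional gauge theories with an anomalous U(1) current. Its only parameter is the Chern-Simons coupling $k$. A magnetic field $B$ drives the gauge theory to a two-dimensional CFT in the infrared [1,2]. At charge density $\rho$, and for $k>1/2$, there is a quantum critical point at a value $\hat B_c$ of $\hat B=B/\rho^{2/3}$ [3,4]. In terms of $\hat s=s/B^{3/2}$ and $\hat T=T/B^{1/2}$, the low temperature entropy density is [4,5],

$$
\hat s=\frac{\pi}{6}\frac{\hat B^3}{\hat B^3-\hat B_c^3}\,\hat T\quad(\hat B>\hat B_c),\qquad\qquad \hat s\sim \hat T^{1/z_{\rm dyn}}\quad(\hat B=\hat B_c)
\tag{1.1}
$$

Here $z_{\rm dyn}=3$ for $k>3/4$, and $z_{\rm dyn}=k/(1-k)$ for $1/2<k<3/4$.

D'Hoker and Kraus [5] computed the low momentum correlators of the current and stress tensor in this state, solving the near-horizon equations for $k\geq1$. In positive chirality they found a Virasoro algebra twisted by the current. In negative chirality they found,

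$$
\langle {\cal T}_{--}{\cal T}_{--}\rangle\propto c\,\frac{p_-^3}{p_+}
\tag{1.2}
$$

where $c$ is the infrared central charge. Since (1.2) shows no trace of the exponents in (1.1), they asked which observable detects the critical degrees of freedom. They also left open the origin of the value $k=3/4$; see also the review [6].

Later work has treated the thermodynamics at fixed chemical potential [7,8] and the quasinormal modes at finite temperature [9], both numerically, as well as the correlators of supersymmetric magnetic branes [10]. Correlators in Schrödinger geometries, of the type found near the horizon here, were studied in [11,12]. To our knowledge, the two questions have not been answered.

We shall show that the stress tensor itself detects the critical point. The terms omitted in (1.2) are of higher order for generic small momenta, but they dominate near the pole.

### 1.1 Summary of results

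Throughout, the transverse momenta vanish and $\hat B\geq\hat B_c$. Let $\omega$ and $\kappa>0$ be the frequency and the momentum along the field, in the rest frame of the heat bath.

For all momenta, the correlators are given by boundary values of the self-adjoint system (3.11). At small momenta, the positive chirality poles of [5] are recovered for all $k>1/2$. In negative chirality there is a mode with speed,

$$
v=\frac{\hat B^3-\hat B_c^3}{\hat B^3+\hat B_c^3}
\tag{1.3}
$$

For $k>3/4$, $v\ll1$ and $\omega\ll\kappa$, the retarded correlator of the energy density is, up to local terms,

$$
\langle {\cal T}^{00}{\cal T}^{00}\rangle=\frac{c}{24\pi}\,\frac{\kappa^3}{v\kappa+\Lambda\kappa^3-\omega-i\Gamma}
\tag{1.4}
$$

The charge density correlator is (1.4) divided by $\mu^2$, where $\mu$ is the chemical potential. The coefficient $\Lambda$ is an explicit integral over the background. With $\mu_c$ the critical chemical potential, we prove that,

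$$
R(k)\equiv24\,k\,\mu_c^2\,\Lambda\ \geq\ \frac1{54}\qquad\hbox{for all } k>\frac34
\tag{1.5}
$$

Moreover, $R\to1/16$ as $k\to\infty$, while $R$ has a simple pole at $k=3/4$. With $\sigma=(\sqrt{57}-3)/6$, the behavior at the critical point is as follows.

| Coupling | Frequency scale | Damping |
|---|---|---|
| $k>3/4$ | $\omega=\Lambda\kappa^3$ | $\Gamma/\omega\propto\kappa^{\min(8k-6,\,8\sigma)}$ |
| $k=3/4$ | $\omega\propto\kappa^3\ln(1/\kappa)$ | $\Gamma/\omega\propto(\ln1/\kappa)^{-1/2}$ |
| $1/2<k<3/4$ | $\omega\sim\kappa^{k/(1-k)}$ | no small parameter |

Both exponents in (1.1) are thus visible in the zero temperature correlator. For $k>3/4$, the correlator also determines the critical entropy density,

$$
s=\frac c6\left(\frac{\pi T}{2\Lambda}\right)^{1/3}\ \ \hbox{at fixed }\mu,\qquad\qquad
\hat s^3=\frac{\pi\,\hat T}{576\,k\,(1+R)\,\hat B_c^3}\ \ \hbox{at fixed }\rho
\tag{1.6}
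$$

where $c$ is taken per unit transverse area. The amplitude given in [4] is the second formula with $R=0$.

The reduction and the bound (1.5) are exact. The small momentum and low temperature formulas are derived by overlapping expansions, as in [4,5], with the neglected terms estimated by power counting.

### 1.2 Organization

Section 2 reviews the background. Section 3 derives the fluctuation equations, and section 4 expresses the correlators in terms of their solutions. Section 5 solves them at small momenta. Section 6 obtains the dispersion relation and the entropy, and section 7 discusses the results. Appendices A and B prove the two positivity statements that we need.

## 2 Review of the charged magnetic brane solution

The Lagrangian is $(R+12-F^2)/16\pi G_5$, plus a Chern-Simons term normalized so that $d\star F+kF\wedge F=0$. The zero temperature solution of [4] is,

$$
ds^2=\frac{dr^2}{L^2}+2L\,dx^+dx^-+M(dx^+)^2+K\,dx^idx^i,\qquad F=b\,dx^1\wedge dx^2+dA\wedge dx^+
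\tag{2.1}
$$

with $b=\sqrt3$ and $K=e^{2V}$. The functions $K$ and $L$ do not depend on $k$ or on the charge. They obey,

$$
(KLL_r)_r=8K+\frac4K,\qquad (L^2K_r)_r=8K-\frac8K,\qquad L^2V_r^2+2LL_rV_r+\frac{L_r^2}4+\frac3{K^2}=6
\tag{2.2}
$$

Near the horizon $r=0$ we have $L\approx2br$ and $V\approx r^\sigma$. Near the boundary we have $L\approx2r$ and $K\approx c_Vr$, and the physical magnetic field is $B=2b/c_V$.

### 2.1 Conformal coordinates

Let $dz=-dr/L^{3/2}$, with the boundary at $z=0$, and let primes denote $z$-derivatives. We define,

$$
y=\frac1{K\sqrt L},\qquad u=\frac{2kb}{K^2},\qquad m=\frac uy,\qquad \frac ML=-f_{\rm h}-f(z)
\tag{2.3}
$$

where $f_{\rm h}\geq0$ is a constant and $f(\infty)=0$. The charged solution of [4] then reads,

$$
A'=-mA,\qquad f'=-4kb\,yA^2
\tag{2.4}
$$

Equations (2.2) and (2.4) imply three identities that we use repeatedly,

$$
y''=6yV'^2,\qquad u'=-4uV',\qquad (yf')'=2f'(y'-u)
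\tag{2.5}
$$

The asymptotics are,

$$
\begin{aligned}
z\to0:&\qquad y\approx2z^3/c_V,\qquad V'\approx-1/z,\qquad u=O(z^4)\\
z\to\infty:&\qquad y\approx bz,\qquad V\propto z^{-2\sigma},\qquad u\approx2kb,\qquad f\approx f_*z^{2-4k}
\end{aligned}
\tag{2.6}
$$

After a constant shift of $z$, which we suppress, the relative corrections to the second line are $O(z^{-2\sigma})$.

### 2.2 Physical parameters

Set $\mu_+=A(0)$, $f_0=f(0)$ and $f_{\rm b}=f_{\rm h}+f_0$. The boundary metric is $2dx^+dx^--f_{\rm b}(dx^+)^2$. The finite temperature solutions of [4] have horizon generator $\partial_+$, so the rest frame of the heat bath is given by,

$$
x^+=\frac{t+x_3}{\sqrt{f_{\rm b}}},\qquad x^-=\sqrt{f_{\rm b}}\,x_3,\qquad \mu=\frac{\mu_+}{\sqrt{f_{\rm b}}}
\tag{2.7}
$$

As in [4], $\rho$ denotes $4\pi G_5$ times the charge density. At zero temperature we have $\rho=2kB\mu$, and,

$$
\frac{f_0}{f_{\rm b}}=\frac{\mu^2}{\mu_c^2}=\frac{\hat B_c^3}{\hat B^3}
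\tag{2.8}
$$

The critical point is $f_{\rm h}=0$. Operators are integrated over a transverse torus of coordinate area $V_2$, with $G_3=G_5/V_2$ and $c=b/2G_3$. Per unit physical area, $c=B/2G_5$.

## 3 Linearized metric and gauge field fluctuations

### 3.1 Reduction to three dimensions

We consider fields that are invariant under the motions of the transverse plane. Writing the metric as $K^{-2}g+K\,dx^idx^i$ gives the three-dimensional Lagrangian,

$$
R-6(\partial V)^2-U-K^2F^2,\qquad U=-12K^{-2}+6K^{-4}
\tag{3.1}
$$

plus a Chern-Simons term. The Maxwell equation states that a gauge invariant one-form ${\cal A}\propto K^2\star F$ is a potential for $F$. This is the self-dual form of the theory [13]. In the background, ${\cal A}=A\,dx^+$.

Set $g=\hat g/y^2$, with $y$ the fixed background function. For $\det\hat g=-1$, with indices contracted by $\hat g$, the field equations are,

$$
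\begin{aligned}
\varepsilon^{MNP}\partial_N{\cal A}_P&=2kb\,e^{-4V}y^{-1}{\cal A}^M\\
G_{MN}&=6\,\partial_MV\partial_NV+\gamma{\cal A}_M{\cal A}_N-\hat g_{MN}\Big(3(\partial V)^2+\frac U{2y^2}+\frac\gamma2{\cal A}^2\Big)\\
12\,y\,\partial_M(y^{-1}\partial^MV)&=U_V/y^2-4\gamma{\cal A}^2
\end{aligned}
\tag{3.2}
$$

Here $\varepsilon^{+-z}=-1$ and $\gamma=8k^2b^2e^{-4V}$, which equals $4kbu$ in the background.

### 3.2 Light-cone gauge

Take fluctuations proportional to $e^{ip_+x^++ip_-x^-}$ with $p_-\neq0$, and define,

$$
\epsilon=p_-^2,\qquad E=-2p_+p_--f_{\rm h}\,p_-^2
\tag{3.3}
$$

Following [5] we use light-cone gauge, $\delta\hat g_{-M}=0$, though we impose it on the reduced metric. The $--$ Einstein equation then gives $\delta\hat g_{zz}=0$, so that,

$$
\hat g=dz^2+2dx^+dx^-+2n\,dx^+dz+(h-f_{\rm h}-f)(dx^+)^2
\tag{3.4}
$$

We write $\delta V=\chi$ and $\delta{\cal A}_M=a_M$. To first order, the Ricci tensor of (3.4) has,

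$$
\hat R_{-z}=\tfrac12\partial_-^2n,\qquad \hat R_{zz}=\partial_-n',\qquad \hat R_{+-}=\tfrac12(\partial_-n'+\partial_-^2h)
$$

The Einstein tensor of $g$ is $G=\hat G+(\hat\nabla\hat\nabla y-\hat g\,\hat\Box y)/y+\hat g\,(\partial y)^2/y^2$, where $\hat\Box y=y''-y'\partial_-n$. The $-z$ and $zz$ equations are therefore,

$$
\partial_-n=12V'\chi,\qquad
\frac\epsilon2h+\frac{y'}y\partial_-n=6V'\chi'-\frac{U_V}{2y^2}\chi-\gamma Aa_-
\tag{3.5}
$$

Once the matter equations hold, the $-$, $z$ and $+$ components of the Bianchi identity imply in turn the $+-$, $+z$ and $++$ Einstein equations.

After eliminating $n$, the scalar equation is,

$$
y\Big(\frac{\chi'}y\Big)'+(E-\epsilon f)\chi-\Big(12V'^2+\frac{U_{VV}}{12y^2}\Big)\chi=-\frac23\gamma Aa_-
\tag{3.6}
$$

The three Maxwell equations are,

$$
\begin{gathered}
\partial_-a_z=a_-'-ma_-,\qquad \partial_-a_+=\partial_+a_-+ma_z\\
a_+'+ma_+=\partial_+a_z-m(f_{\rm h}+f)a_-+4mA\chi
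\end{gathered}
\tag{3.7}
$$

Applying $\partial_-^2$ to the last of these, and using the first two, gives,

$$
\frac1m(\partial_z+m)\,m\,(\partial_z-m)\,a_-+(E-\epsilon f)\,a_-=-4\epsilon A\chi
\tag{3.8}
$$

### 3.3 Reduced field equations

The background obeys $y^3(V'/y)'=U_V/12$. Differentiating this equation shows that $\chi=yV'$ solves (3.6) when $E=\epsilon=a_-=0$. We therefore introduce new fields $X,W$ and positive weights $P,Q$ by,

$$
\chi=yV'X,\qquad a_-=-\frac{\epsilon W}{4kbA}
\tag{3.9}
$$

$$
P=y'',\qquad Q=\frac{m}{4kbA^2}=-\frac u{f'}
\tag{3.10}
$$

With the help of (2.5), equations (3.6) and (3.8) become,

$$
\begin{aligned}
(PX')'+P(E-\epsilon f)X+\epsilon\,u'W&=0\\
(QW')'+Q(E-\epsilon f)W+u'X&=0
\end{aligned}
\tag{3.11}
$$

while (3.5) becomes,

$$
\partial_-n=2PX,\qquad \frac\epsilon2h=\Phi\equiv PX'+\epsilon\,uW
\tag{3.12}
$$

No approximation has been made. The system (3.11) is an eigenvalue problem for $E$, and is symmetric for the norm $\int(P|X|^2+\epsilon Q|W|^2)\,dz$. Since $\int P\,dz=b$ is finite, the constant function $X=1$ is normalizable. This mode will produce the pole.

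## 4 Structure of current and stress tensor correlators

Correlators are retarded response functions for the coupling $\frac12{\cal T}^{\mu\nu}\delta\gamma_{\mu\nu}+{\cal J}^\mu\delta A_\mu$, where $\gamma_{\mu\nu}$ is the boundary metric. They are obtained from the solutions that decay as $z\to\infty$ for ${\rm Im}\,p_+<0$. Terms polynomial in momenta are dropped.

### 4.1 Sources and expectation values

Both $P$ and $Q$ vanish linearly at the boundary. Hence $X$ and $W$ behave there as a constant plus a multiple of $\ln z$. Call the constants $X_0,W_0$, and let $j_X,j_W$ be the boundary values of $PX'$ and $QW'$.

Equation (3.7) gives $\partial_-F_{+-}=\epsilon AQW'$. Together with (3.12), this identifies the sources $h^{(0)}=\delta\gamma_{++}$ and $A_+^{(0)}=\delta A_+$,

$$
j_X=\frac\epsilon2h^{(0)},\qquad j_W=\frac{A^{(0)}_+}{\mu_+}
\tag{4.1}
$$

To reach Fefferman-Graham gauge near the boundary, we remove the five-dimensional perturbation $\delta g_{zz}=-4L\chi$ by the diffeomorphism $\xi^z=-yX$. Keeping $g_{-z}=0$ then requires $\xi^+=\int_0^zy\,\partial_-X$, which produces $\delta\hat g_{--}=-\epsilon X_0z^4/c_V$.

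The stress tensor is $c_V/8\pi G_3$ times the coefficient of $z^4$. The covariant current is ${\cal J}_\pm=\mp(kc/\pi){\cal A}_\pm(0)$ in null boundary coordinates. Therefore,

$$
{\cal T}_{--}=-\frac{\epsilon X_0}{8\pi G_3},\qquad {\cal J}_-=-\frac{\epsilon W_0}{8\pi G_3\,\mu_+}
\tag{4.2}
$$

Defining ${\cal D}=-j_X/(bX_0)$ at $j_W=0$, we obtain,

$$
\langle{\cal T}_{--}{\cal T}_{--}\rangle=\frac c{12\pi}\,\frac{p_-^4}{{\cal D}(E,\epsilon)}
\tag{4.3}
$$

By the symmetry of (3.11), there is no decaying solution with $j_X=j_W=0$ at non-real $E$. The correlators thus have no poles at ${\rm Im}\,p_+<0$ for real $p_-$.

### 4.2 Positive chirality and twisting

In this subsection we use the null coordinates $x^+$ and $x^--f_{\rm b}x^+/2$. The ratio of their momenta is $\varpi=p_+/p_-+f_{\rm b}/2$. Apart from a pressure term proportional to $\gamma_{\mu\nu}$, which we subtract, the background has ${\cal J}_+=-kc\mu_+/\pi$ and ${\cal T}_{++}=kc\mu_+^2/2\pi$.

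For the sources (4.1), the Ward identities $\nabla\cdot{\cal J}=(kc/\pi)F_{+-}$ and $\nabla^\mu{\cal T}_{\mu\nu}=F_{\nu\mu}{\cal J}^\mu$ give,

$$
\delta{\cal J}_+=-\varpi\,\delta{\cal J}_--\frac{kc}\pi A_+^{(0)},\qquad
\delta{\cal T}_{++}=\varpi^2\delta{\cal T}_{--}+\frac{kc}\pi\mu_+A_+^{(0)}
\tag{4.4}
$$

A general longitudinal source reduces to (4.1) by a gauge transformation and a boundary diffeomorphism with $2\partial_-\xi^+=\delta\gamma_{--}$. The result is,

$$
h^{(0)}=\delta\gamma_{++}-2\varpi\,\delta\gamma_{+-}+\varpi^2\delta\gamma_{--},\qquad A_+^{(0)}=\delta A_+-\varpi\,\delta A_-
$$

The diffeomorphism also shifts ${\cal J}_+$ by ${\cal J}_+\partial_+\xi^+$, and ${\cal T}_{++}$ by $2{\cal T}_{++}\partial_+\xi^+$. Combining these relations we find, for all momenta,

$$
\begin{aligned}
\langle{\cal J}_+{\cal J}_+\rangle&=\frac{kc}\pi\,\varpi+\varpi^2\langle{\cal J}_-{\cal J}_-\rangle\\
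\langle{\cal J}_+{\cal T}_{++}\rangle&=-\frac{kc}\pi\,\mu_+\varpi-\varpi^3\langle{\cal J}_-{\cal T}_{--}\rangle\\
\langle{\cal T}_{++}{\cal T}_{++}\rangle&=\frac{kc}\pi\,\mu_+^2\varpi+\varpi^4\langle{\cal T}_{--}{\cal T}_{--}\rangle
\end{aligned}
\tag{4.5}
$$

The first term on each line is the twisting term of [5]. The remaining information lies in the negative chirality correlators, to which we now turn.

## 5 Calculation of the correlators

We take $E$ and $\epsilon$ small, without assuming anything about their ratio. The term $E-\epsilon f$ in (3.11) becomes important at $z\sim Z$, where,

$$
Z^{-2}=|E|+(\epsilon f_*)^{1/(2-2k)}
\tag{5.1}
$$

The second term is absent for $k\geq1$. The far region is $z\ll Z$, and the near region is $z\gg1$. We match the two by means of the function $\Phi$ of (3.12), which obeys,

$$
\Phi'=-P(E-\epsilon f)X+\epsilon\,uW',\qquad \Phi(0)=j_X
\tag{5.2}
$$

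### 5.1 Solution in the far region

Set $j_W=0$. At $E=j_X=0$ we expand,

$$
X=\bar X(1+\epsilon X_1+\dots),\qquad W=\bar X(f+\epsilon W_1+\dots)+\bar W
\tag{5.3}
$$

The leading terms solve (3.11) because $Qf'=-u$. The constant $\bar W$ will be fixed in the near region, and drops out of (5.2). At the next order,

$$
(PX_1')'=f(P-u'),\qquad (QW_1')'=Qf^2-u'X_1
\tag{5.4}
$$

By the last identity in (2.5), the first equation integrates to,

$$
PX_1'=S\equiv f(y'-u)-\tfrac12yf'
\tag{5.5}
$$

The function $S$ vanishes both at $z=0$ and at $z=\infty$. Its vanishing at infinity is the reason why ${\cal D}$ will have no term of order $\epsilon$.

We now integrate (5.2) to order $\epsilon^2$, and restore $E$ and $j_X$ to first order,

$$
\Phi=j_X+\bar X\Big[-Ey'+\epsilon(S+uf)+\epsilon^2\Big(\int_0^z\Big(Qf^3-\frac{S^2}P\Big)dz+SX_1-fQW_1'\Big)+\dots\Big]
\tag{5.6}
$$

Indeed, by (5.4) the derivative of the coefficient of $\epsilon^2$ is $PfX_1+uW_1'$, as (5.2) requires.

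For large $z$, equations (2.5), (2.6) and (5.4) give,

$$
S=\int_z^\infty f(u'-P)\,dz\approx\frac{8kb\,zf\,|V'|}{4k-2+2\sigma},\qquad
Qf^3-\frac{S^2}P\approx bf_*^2z^{5-8k}\Big[\frac k{2k-1}-\frac{8k^2}{3(2k-1+\sigma)^2}\Big]
\tag{5.7}
$$

Up to logarithms, the terms $SX_1$ and $fQW_1'$ are $O(z^{6-8k})+O(z^{2-4k})$. For $k>3/4$, therefore, the coefficient of $\epsilon^2$ in (5.6) tends to a constant $b\lambda$, where,

$$
\lambda=\frac1b\int_0^\infty\Big(Qf^3-\frac{S^2}P\Big)dz
\tag{5.8}
$$

We prove in Appendix A that $\lambda>0$.

At $k=3/4$ we have $(2k-1+\sigma)^2=19/12$, so the bracket in (5.7) equals $\frac32-\frac{18}{19}=\frac{21}{38}$. It follows that,

$$
\lambda\approx\frac{21}{38}\,\frac{f_*^2}{8k-6}\qquad\hbox{as } k\to\tfrac34{}^+
\tag{5.9}
$$

For $k<3/4$ we define $\lambda$ as the finite part of (5.8). Its value will then be immaterial.

### 5.2 Matching

In the overlap region $1\ll z\ll Z$, the near region solution is a series in powers of $z$. We denote the constant term of its $\Phi$ by $-b\bar X\Sigma$. Comparing with (5.6), and using $X_0\approx\bar X$, gives,

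$$
{\cal D}=-E+\lambda\epsilon^2+\Sigma(E,\epsilon)
\tag{5.10}
$$

We have omitted real analytic terms of order $\epsilon E$, $E^2$ and $\epsilon^3$. We have also omitted corrections to $\Sigma$ of relative order $\epsilon$, $E$ and $Z^{-2\sigma}$. All of these are small compared with $Z^{-2}+\epsilon^2$.

A source $j_W$ adds $-j_W\int_z^\infty dz/Q$ to $W$. By (5.2), this replaces $j_X$ with $j_X+\epsilon f_0j_W$ in the matching. It also changes the coefficient of $z^{2-4k}$ in $W$ by a relative amount $O({\cal D}/\epsilon)$, which is small for $|{\cal D}|\ll\epsilon$.

Since $W_0\approx f_0\bar X+O(j_W)$, the non-local parts of the correlators for $|{\cal D}|\ll\epsilon$ obey,

$$
\langle{\cal J}_-{\cal T}_{--}\rangle=\frac{f_0}{\mu_+}\langle{\cal T}_{--}{\cal T}_{--}\rangle,\qquad
\langle{\cal J}_-{\cal J}_-\rangle=\frac{f_0^2}{\mu_+^2}\langle{\cal T}_{--}{\cal T}_{--}\rangle
\tag{5.11}
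$$

This is the proportionality of ${\cal J}_-$ and ${\cal T}_{--}$ found in [5].

### 5.3 Solution in the near region for $k>3/4$

In the near region, the two equations (3.11) are coupled with strength $(\epsilon f_*Z^{4-4k})^{1/2}$. Near the pole $E\approx\lambda\epsilon^2$ this is of order $\epsilon^{2k-3/2}$. It is small precisely when $k>3/4$, and the equations then decouple.

Let $\nu=2k-1$ and $\nu_s=2\sigma+1$, so that $Q\propto z^{1+2\nu}$ and $P\approx P_*z^{1-2\nu_s}$. The decaying solutions that match (5.3) are,

$$
X=\bar X\,{\cal K}_{\nu_s}(\sqrt{-E}\,z),\qquad W=\bar Xf_*z^{-2\nu}{\cal K}_\nu(\sqrt{-E}\,z),\qquad {\cal K}_\nu(x)=\frac{2(x/2)^\nu K_\nu(x)}{\Gamma(\nu)}
$$

The series for ${\cal K}_\nu$ starts at 1. Its first non-analytic term is $-C_\nu(x/2)^{2\nu}$, with $C_\nu=\Gamma(1-\nu)/\Gamma(1+\nu)$. Reading off the constant term of $\Phi$, we find,

$$
\Sigma=2kf_*\,\epsilon\,C_\nu\Big(\!-\frac E4\Big)^{\nu}+\frac{2\nu_sP_*}b\,C_{\nu_s}\Big(\!-\frac E4\Big)^{\nu_s}
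\tag{5.12}
$$

For integer $\nu$ the first term acquires a logarithm. The imaginary part at $E>0$ and $p_->0$ is continuous in $\nu$, and equals,

$$
-{\rm Im}\,\Sigma=\frac{2\pi kf_*\,\epsilon\,(E/4)^\nu}{\Gamma(\nu)\Gamma(1+\nu)}+\frac{2\pi P_*(E/4)^{\nu_s}}{b\,\Gamma(\nu_s)^2}
\tag{5.13}
$$

At $E=\lambda\epsilon^2$, the two terms scale as $\epsilon^{4k-1}$ and $\epsilon^{4\sigma+2}$. Both are small compared with $\epsilon^2$, so the pole is sharp.

The equations also decouple, for every $k>1/2$, when $p_-\to0$ at fixed $p_+$. Then ${\cal D}\approx-E$, and the last terms of (4.5) contribute a single pole at $p_-=0$, namely $cp_+^3/24\pi p_-$ in $\langle{\cal T}_{++}{\cal T}_{++}\rangle$. This establishes the twisted Virasoro poles of [5] for all $k>1/2$.

### 5.4 The special case $k=3/4$

For $\epsilon^2\ll|E|\ll1$ the coupling in the near region is still small. By (5.7), the far region $\Phi$ contains the term $\frac{21}{38}bf_*^2\epsilon^2\bar X\ln z$.

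The near region equations are scale invariant. At order $\epsilon^2$, their $\Phi$ therefore depends on $z$ only through $z\sqrt{-E}$, and the logarithm must appear as $\ln(z\sqrt{-E})$. Adding the first term of (5.12) with $\nu=1/2$ gives,

$$
{\cal D}=-E+\frac32f_*\epsilon\sqrt{-E}+\frac{21}{76}f_*^2\epsilon^2\ln\frac1{-E}+O(\epsilon^2)
\tag{5.14}
$$

The zero lies at $E\approx\frac{21}{38}f_*^2\epsilon^2\ln(1/\epsilon)$, which is inside the assumed range. The second term gives it a relative width of order $(\ln1/\epsilon)^{-1/2}$.

### 5.5 Solution in the near region for $1/2<k<3/4$

Define $Z_*$ by $\epsilon f_*Z_*^{4-4k}=1$. Now $Z_*^{-2}\gg\epsilon^2$, so the term $\lambda\epsilon^2$ in (5.10) is negligible. We rescale,

$$
z=Z_*\zeta,\qquad \hat E=EZ_*^2,\qquad \chi=b\bar X\hat\chi,\qquad W=\bar Xf_*Z_*^{2-4k}\,\hat W
$$

The near region equations then contain no parameter other than $k$ and $\hat E$,

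$$
\begin{aligned}
\hat\chi_{\zeta\zeta}-\frac{\hat\chi_\zeta}\zeta-\frac{16\hat\chi}{3\zeta^2}+(\hat E-\zeta^{2-4k})\hat\chi&=\frac{4k}3\hat W\\
\hat W_{\zeta\zeta}+\frac{4k-1}\zeta\hat W_\zeta+(\hat E-\zeta^{2-4k})\hat W&=8(2k-1)\,\zeta^{-4k}\hat\chi
\end{aligned}
\tag{5.15}
$$

Matching to (5.3) selects the decaying solution that behaves as follows when $\zeta\to0$,

$$
\hat\chi\to0,\qquad \hat W=\zeta^{2-4k}-w_k(\hat E)+o(1)
$$

The far region term $yV'\bar X$ in $\chi$, and the term $PX'$ in $\Phi$, give corrections of relative order $Z_*^{-2\sigma}$. Thus $\Sigma=2kZ_*^{-2}w_k$, and,

$$
{\cal D}=Z_*^{-2}\big(2k\,w_k(\hat E)-\hat E\big)
\tag{5.16}
$$

The function $w_k$ tends to $C_\nu(-\hat E/4)^\nu$ as $\hat E\to-\infty$. Appendix B shows that it is strictly positive for $\hat E\leq0$. Hence the pole (1.2) at $E=0$ is absent, and is replaced by the scaling function (5.16).

## 6 Physical applications

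### 6.1 Speed and dispersion of the slow mode

In the frame (2.7) we have $p_+=-\omega\sqrt{f_{\rm b}}$ and $p_-=(\kappa+\omega)/\sqrt{f_{\rm b}}$. Using (2.8),

$$
E=\frac2{1+v}(\kappa+\omega)(\omega-v\kappa),\qquad \epsilon=\frac{(\kappa+\omega)^2}{f_{\rm b}}
\tag{6.1}
$$

with $v$ given by (1.3). The two zeros of $E$ describe chiral modes with speeds 1 and $v$. Their Cardy entropy, $s=(\pi c/6)(1+1/v)T$, reproduces the first formula in (1.1) exactly.

Next take $v\ll1$ and $\omega\ll\kappa$. We have $f_{\rm b}{\cal T}_{--}={\cal T}^{00}+2{\cal T}^{03}+{\cal T}^{33}$, and by conservation the last two terms are suppressed by powers of $\omega/\kappa$. For $k>3/4$, equations (4.3) and (5.10) then give (1.4), with,

$$
\Lambda=\frac\lambda{2f_0^2},\qquad \Gamma=-\frac{{\rm Im}\,\Sigma}{2\kappa}
\tag{6.2}
$$

Equation (5.11) gives the charge density correlator.

For $k=3/4$ and $v=0$, equation (5.14) gives $\omega\approx\frac{21}{38}(f_*/f_0)^2\kappa^3\ln(1/\kappa)$. For $k<3/4$ and $v=0$, the variable $\hat E$ in (5.16) is proportional to $\omega/\kappa^{k/(1-k)}$. These are the results in the table of section 1.1.

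### 6.2 Entropy scaling form for $k>3/4$

The far region solution also determines the low temperature black brane. On the critical background, set $p_+=j_X=j_W=\bar W=0$ in (5.3). Apply the diffeomorphism,

$$
\xi^z=-y\bar X,\qquad \xi^+=ip_-\bar X\int_0^zy\,dz,\qquad \partial_z\xi^-=f\,\partial_z\xi^+-n
$$

where the plane wave factor is understood. Then let $\epsilon\to0$ with ${\cal L}=-b\epsilon\bar X$ fixed.

The terms of order $\bar X$ are pure gauge and cancel. In particular, the diffeomorphism adds $\bar X(yf'-2y'f)$ to $h$, which cancels the term $2\bar X(S+uf)$ from (5.6). What remains is a translation invariant perturbation, of first order in ${\cal L}$, that leaves the boundary metric and $\mu$ unchanged. It has,

$$
\delta\hat g_{--}\to{\cal L}z^2,\qquad \delta\hat g_{++}\to-2\lambda{\cal L}\quad(z\gg1),\qquad\qquad {\cal A}_-(0)=\frac{f_0{\cal L}}{12k\mu_+}
\tag{6.3}
$$

The remaining perturbations of $V$ and $\hat g_{+-}$ are $O({\cal L})+O({\cal L}z^{4-4k})$.

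We superpose a small $f_{\rm h}$, and define,

$$
f_{\rm eff}=f_{\rm h}+2\lambda{\cal L},\qquad \check x^-=x^--\tfrac12f_{\rm eff}\,x^+
$$

In the overlap region, the metric then agrees with the BTZ metric in the form given in [14],

$$
\hat g=dz^2+\big(2+\tfrac12{\cal L}\bar{\cal L}z^4\big)dx^+d\check x^-+z^2\big({\cal L}(d\check x^-)^2+\bar{\cal L}(dx^+)^2\big)
$$

This metric is smooth when the thermal periods of $\check x^-$ and $x^+$ are $\pi/\sqrt{\cal L}$ and $\pi/\sqrt{\bar{\cal L}}$. Under $t\to t+i/T$, these periods are $f_{\rm eff}/(2T\sqrt{f_{\rm b}})$ and $1/(T\sqrt{f_{\rm b}})$. Setting $G_5=1$, we find to leading order,

$$
T=\frac{f_{\rm eff}\sqrt{\cal L}}{2\pi\sqrt{f_{\rm b}}},\qquad s=\frac c6\sqrt{{\cal L}f_{\rm b}},\qquad c=\frac B2
\tag{6.4}
$$

In the scaling region we have ${\cal L}\sim f_{\rm eff}\sim s^2$ and $\bar{\cal L}\sim s^6$, so the horizon lies at $z\sim s^{-2}$. The neglected terms ${\cal L}z^{4-4k}$ and $f/f_{\rm eff}$ are of order $s^{8k-6}$ there. The approximation is thus consistent for $k>3/4$.

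The charge density is $\rho=2kB\big(\mu+\sqrt{f_{\rm b}}\,{\cal A}_-(0)\big)$. Eliminating ${\cal L}$ from (6.3) and (6.4) gives,

$$
T=\frac{6s}{\pi B}\Big(1-\frac{\mu^2}{\mu_c^2}+\frac{576\,\Lambda s^2}{B^2}\Big),\qquad \rho=2kB\mu+\frac{24s^2}{B\mu_c}
\tag{6.5}
$$

Eliminating $\mu$ as well, we obtain,

$$
\hat T=\frac{6\hat s}\pi\Big(1-\frac{\hat B_c^3}{\hat B^3}+96\,k\,(1+R)\,\hat B_c^3\,\hat s^2\Big)
\tag{6.6}
$$

At the critical point, (6.5) and (6.6) reduce to (1.6).

If $R$ is set to zero, (6.6) reproduces the scaling function of [4], including its numerical coefficients. That part of the cubic term comes entirely from the shift of $\mu$ at fixed $\rho$. By (1.5), however, $R$ is never zero, so our amplitude disagrees with that of [4].

The numerical studies at fixed $\mu$ support $R>0$. They find $s\propto T^{1/3}$ in that ensemble [7,8], whereas for $R=0$ the first equation of (6.5) would have no cubic term.

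## 7 Discussion

The critical degree of freedom is the negative chirality boundary graviton of the infrared AdS$_3$ region, and the transition occurs when it comes to rest relative to the heat bath.

For $k>3/4$ and $v\ll1$, both (1.4) and the first equation of (6.5) follow from a single effective Hamiltonian,

$$
{\cal H}=\int dx_3\Big(v\,{\cal P}+\frac{12\pi\Lambda}c\,{\cal P}^2\Big)
$$

where ${\cal P}$ is a Virasoro density of central charge $c$. This is the Korteweg-de Vries Hamiltonian. Pérez, Tempo and Troncoso [15] obtained it in AdS$_3$ gravity by a choice of boundary conditions, and noted the resulting cubic scaling. Here it arises from the flow out of AdS$_5$, with a calculable coefficient.

The threshold $k=3/4$ now has a simple meaning. The ${\cal P}^2$ term gives frequencies of order $\kappa^3$, the near-horizon geometry gives frequencies of order $\kappa^{k/(1-k)}$, and the larger of the two prevails.

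We have derived only the linear response and the homogeneous thermodynamics of ${\cal H}$, not the nonlinear evolution equation. We have not evaluated $R(k)$ numerically. It is a single integral over the known magnetic background, so (1.6) can be tested against the data of [3,7,8]. Transverse momenta, and the phase $\hat B<\hat B_c$ at zero temperature, remain to be studied.

## A Positivity of the cubic coefficient

### A.1 Properties of the magnetic background

Let $d\eta=(m/k)\,dz=-2b\,dr/KL$, with $\eta=0$ at the boundary, and let dots denote $\eta$-derivatives. Define,

$$
\ell=\frac1L,\qquad \beta=\frac{\dot\ell}{2\ell},\qquad \theta=-\dot V,\qquad d=\beta-\theta
$$

At the horizon, $\theta\to0$ and $d\to1/2$. The last equation of (2.2) reads $K^2/2=\beta^2+4\beta\theta+\theta^2+1/4$. Using it to eliminate $K$ from the other two gives,

$$
\dot d=2\beta d-\frac12,\qquad \dot\theta=-2\beta\theta+\frac{1-4d^2}6=-2\theta\Big(\theta+\frac{2d}3\Big)-\frac{\dot d}3
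\tag{A.1}
$$

Since $K>1$ near $r=0$, the second equation of (2.2) shows that $K$ increases with $r$. Hence $\theta>0$. By (A.1), the product $Ld$ has $\eta$-derivative $-L/2$, and it vanishes at the horizon. Hence $d>0$.

Differentiating the first equation of (A.1) gives,

$$
\ddot d=\Big(\frac{10d}3+2\theta\Big)\dot d-4d\,\theta\Big(\theta+\frac{2d}3\Big)
$$

If $\dot d\leq0$ at some point, then $\dot d$ is negative and decreasing from there on. This contradicts $d\to1/2$. Therefore $d$ is increasing, and $d<1/2$. It follows from (A.1) that:

1. $\theta\ell$ is increasing, since its derivative is $\ell(1-4d^2)/6$.
2. $\beta+2\theta$ is decreasing, since its derivative is $-6\theta(\theta+2d/3)$.
3. $\ell$ is convex, since $\dot\ell=2\theta\ell+2\ell d$ is increasing.

### A.2 An integral formula for $R$

Let $\tau=2k\eta$, so that $A^2=\mu_+^2e^{-\tau}$. Equation (2.4) integrates to,

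$$
f=\mu_+^2e^{-\tau}H(\tau),\qquad H(\tau)=\int_0^\infty\ell(\tau+\tau')\,e^{-\tau'}d\tau'
$$

Denote by $\langle\cdot\rangle$ the average over $\tau'$ with weight $\ell(\tau+\tau')e^{-\tau'}$, and set,

$$
q=\frac{H_\tau}H=1-\frac\ell H=\frac{\langle\beta\rangle}k,\qquad \delta=\frac{\beta-\langle\beta\rangle}\theta
$$

Then $0<q\leq1$, and $q(0)=1$.

From $y'=(m/k)\,y\,(\beta+2\theta)$ and $f'=-2mf(1-q)$ we obtain,

$$
Qf^3=\frac{yf^2}{2(1-q)},\qquad \frac{S^2}P=\frac{yf^2}6(2+\delta)^2,\qquad y\,dz=\frac{\ell\,d\tau}{4kb}
$$

Substituting into (5.8), and using $R=12k\lambda\mu_+^2/f_0^3$, gives,

$$
R=\frac1{6H(0)^3}\int_0^\infty e^{-2\tau}H^3\big[3-(1-q)(2+\delta)^2\big]d\tau
\tag{A.2}
$$

For large $k$ the integral is concentrated near the boundary, where $\ell\propto\tau$. Then $H\propto1+\tau$ and $\delta=q=1/(1+\tau)$, which gives $R\to1/16$.

### A.3 The lower bound

Property 2 gives $\beta+2\theta>\langle\beta\rangle$, that is, $2+\delta>0$. Property 1 and the growth of $d$ give,

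$$
\beta(\tau)-\beta(\tau+\tau')\leq\theta(\tau)\Big(1-\frac{\ell(\tau)}{\ell(\tau+\tau')}\Big)
$$

Averaging over $\tau'$ yields $\delta\leq1-\ell/H=q$. The bracket in (A.2) is therefore at least $q^3+3q^2-1$.

By property 3, $H$ is convex, so that $q_\tau\geq-q^2$. Let $C(q)=\frac79q^4-\frac23$. Since $C$ is increasing,

$$
\partial_\tau\big(e^{-2\tau}H^3C\big)\geq e^{-2\tau}H^3\Big[(3q-2)\,C-\frac{28}9q^5\Big]
$$

For $k>3/4$, the quantity $e^{-2\tau}H^3$ vanishes at infinity, because $H\sim e^{\tau/2k}$. The left side thus integrates to $-H(0)^3C(1)=-H(0)^3/9$. Combining this with (A.2), we find,

$$
6R\geq\frac19+\frac1{9H(0)^3}\int_0^\infty e^{-2\tau}H^3\,(1-q)\big(3-15q+12q^2+21q^3+7q^4\big)\,d\tau
$$

The last factor is positive, since it equals $(21q+26)(q-\frac13)^2+\frac19+7q^4$. Hence $R\geq1/54$.

## B Positivity of the scaling function

Let $1/2<k<3/4$ and $\hat E\leq0$. Write $\hat W=\zeta^{2-4k}+D$, so that $D(0)=-w_k$. Set,

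$$
N=-\int_0^\infty\frac{\hat\chi\hat W}\zeta\,d\zeta,\qquad I=\int_0^\infty\zeta\,\hat W^2d\zeta
$$

In the integrations by parts below, the boundary terms at small $\zeta$ are $O(\zeta^{6-8k})$ and vanish.

Multiply the first equation of (5.15) by $\hat\chi/\zeta$ and integrate. Hardy's inequality $\int\hat\chi_\zeta^2/\zeta\geq\int\hat\chi^2/\zeta^3$ then gives,

$$
\frac{4k}3N\geq\frac{19}3\int_0^\infty\frac{\hat\chi^2}{\zeta^3}\,d\zeta
$$

By the Cauchy-Schwarz inequality, $N^2\leq I\int\hat\chi^2/\zeta^3$. Hence $N\leq4kI/19$.

Next, multiply the second equation of (5.15) by $\zeta^{4k-1}\hat W$ and integrate,

$$
(4k-2)\,w_k=\int_0^\infty\zeta^{4k-1}\big(D_\zeta^2-\hat E\,\hat W^2\big)d\zeta+I-8(2k-1)N\ \geq\ \Big(1-\frac{32k(2k-1)}{19}\Big)I
$$

The right side exceeds $7I/19$, so $w_k>0$. The same estimates, applied to the difference of two solutions, show that the solution defining $w_k$ is unique.
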